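\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Ramanujan series at the half-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C20; Secondary 11G15, 11Y60, 14G22, 14H45}
\keywords{Formulas for $\pi$, hypergeometric series, complex multiplication,
logarithms of algebraic numbers, $p$-adic sums}

\begin{abstract}
We prove Guillera's conjecture that the Ramanujan-type series for $1/\pi$ of
levels $1$, $2$ and $3$ become logarithms or arctangents when the index of
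summation is shifted by $1/2$. At every CM point where the series converges,
the normalized shifted sum is a logarithm of an algebraic number $\alpha$, and an
explicit power of $\alpha$ lies in an explicit field. The exponent of each odd
prime $p$ in $\alpha$ is given by a $p$-adic sum over the negative
half-integers. As a consequence we prove all $32$ evaluations in these levels
tabulated by Guillera and by Cohen and Guillera.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's series for $1/\pi$ \cite{Ra} often keep a closed form when the index
of summation is moved off the integers. Consider the Chudnovsky series \cite{Ch}:
\[
\sum_{n=0}^{\infty}(-1)^n\frac{(\frac16)_n(\frac12)_n(\frac56)_n}{(1)_n^3}\,
\frac{545140134n+13591409}{53360^{3n}}=\frac{426880\sqrt{10005}}{\pi},
\]
where $(s)_x=\Gamma(s+x)/\Gamma(s)$. After replacing $n$ by $n+\frac12$ and
removing a constant factor, one finds numerically that
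\begin{equation}\label{chud}
\sum_{n=0}^{\infty}(-1)^n\frac{(\frac23)_n(1)_n(\frac43)_n}{(\frac32)_n^3}\,
\frac{545140134n+286161476}{53360^{3n+3}}
=\frac94\log\frac{3^{21}\,5^{13}\,29^{5}}{2^{38}\,23^{11}}.
\end{equation}
Series of positive terms give angles instead. Ramanujan's best known series
leads to
\begin{equation}\label{rama}
\sum_{n=0}^{\infty}\frac{(\frac34)_n(1)_n(\frac54)_n}{(\frac32)_n^3}\,
\frac{26390n+14298}{99^{4n+4}}
=\frac{1}{4\sqrt2}\Bigl(13\pi-32\arctan\frac1{\sqrt2}-48\arctan\frac{\sqrt2}{3}\Bigr).
\end{equation}
Both formulas are conjectures of Guillera \cite{G19}. In this paper we prove
them, together with the general pattern to which they belong.

A Ramanujan-type series has the shape
\begin{equation}\label{general}
\sum_{n=0}^\infty H(n)(a+bn)z^n=\frac1\pi,
\qquad H(x)=\frac{(s)_x(\frac12)_x(1-s)_x}{(1)_x^3},
\end{equation}
and its \emph{level} is $\ell=4\sin^2\pi s$. We study the numbers
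\begin{equation}\label{Lambda}
\Lambda=\pi^2\sum_{x=\frac12,\frac32,\dots}H(x)(a+bx)z^x,
\qquad \alpha=e^{-i\Lambda}.
\end{equation}
Guillera \cite{G19} reduced level $4$ to Epstein zeta values. In levels $1$, $2$
and $3$ he conjectured closed forms for the $32$ series with rational $z$, and
for one series with irrational $z$. The rational cases reappear in the survey of
Cohen and Guillera \cite{CG}. A few slowly convergent cases can be reached with
WZ identities such as those in \cite{G08}, but we know of no earlier proof of
\eqref{chud} or \eqref{rama}. The survey also lists conjectural Taylor
coefficients at the shift $0$, and these were recently proved by Cohen, Sun and
Zhou \cite{CSZ}.

Guillera expressed $\Lambda$ through Eichler integrals of meromorphic modular
forms of weight $4$. The problem is therefore related to the conjecture of Gross
and Zagier on higher Green's functions \cite{GZ}, which was studied in weight $4$
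by Zhou \cite{Zh} and proved by Li \cite{Li} and by Bruinier, Li and Yang
\cite{BLY}. Those theorems concern logarithms of absolute values, whereas
$|\alpha|=1$ in \eqref{rama}. Mellit \cite{Me} introduced a complex lift of the
Green's function, and treated the level one function with a pole at $i$ by means
of higher Chow cycles. See also Sakharova \cite{Sa}.

Theorem \ref{thm:alg} shows that $\alpha$ is algebraic, and places an explicit
power of $\alpha$ in an extension of $\Q(z)$ of degree at most two. Theorem
\ref{thm:val} gives the prime factorization. To describe it, extend the sum
\eqref{Lambda} to negative $x$, as in the bilateral series of Guillera and Rogers
\cite{GR}. Each new term has a pole. The residues form a series which diverges
in $\CC$, but converges $p$-adically at the primes that can divide $\alpha$.
For \eqref{chud} it is, up to a constant factor,
\begin{equation}\label{chudp}
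\sum_{n=0}^\infty\frac{(2n)!^3}{n!^3\,(3n+1)!}\,(272570067n+129489329)\,(-40020)^{3n}.
\end{equation}
Here $40020=2^2\cdot3\cdot5\cdot23\cdot29$, and we prove that the sums of
\eqref{chudp} in $\Q_2$, $\Q_3$, $\Q_5$, $\Q_{23}$, $\Q_{29}$ are
\[
\tfrac{19}{3},\qquad -7,\qquad -\tfrac{13}{3},\qquad \tfrac{11}{3},\qquad -\tfrac53 .
\]
Multiplying by $-\ord_p(40020^3)$ gives the five exponents in \eqref{chud}.
Theorem \ref{thm:table} settles all $32$ rational cases, and Theorem
\ref{thm:irr} settles the irrational one.

The proof writes a power of $\alpha$ as the norm of a function $h$, along a map
from a hyperelliptic curve to an elliptic curve. The zeros and poles of $h$ are
Weierstrass points. Functions of this kind define Collino's higher Chow cycles
\cite{Co}. Colombo \cite{Cb} related those cycles to iterated integrals, and
Sreekantan \cite{Sr} used their degenerations to study CM cycles. Our argument is
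an explicit version of these ideas, and it requires no $K$-theory.

\section{Review of Ramanujan-type series}

We take $s\in\{\frac16,\frac14,\frac13\}$ and put $\kappa=\frac12-s$, so that
$\ell=4\cos^2\pi\kappa$. We also need constants $c$ and $d$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\ell& s&\kappa&c&d\\\hline
1&1/6&1/3&27/64&6\\
2&1/4&1/4&1&4\\
3&1/3&1/6&27/4&6
\end{array}
\]
Throughout, $0<|z|<1$ and $-\pi<\arg z\le\pi$. Functions of $z$ are defined first
on $(0,1)$ and then by analytic continuation. Write
\[
z^{1/2}=\sin\theta,\qquad \xi=\cos\theta=\sqrt{1-z},\qquad
\lambda=e^{i\theta},\qquad \vartheta=z\frac{d}{dz},
\]
and set
\[
\Omega(\theta)=\pi\,{}_2F_1\bigl(s,1-s;1;\sin^2\tfrac\theta2\bigr),\qquad
\tau=\frac{i\,\Omega(\pi-\theta)}{\sqrt\ell\;\Omega(\theta)},\qquad
\sqrt r=2\Im\tau .
\]
Clausen's identity says that $\Omega^2=\pi^2\sum_{n\ge0}H(n)z^n$, and $z$ is a
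modular function of $\tau$. The coefficients $a$ and $b$ in \eqref{general} are
characterized by the identity
\begin{equation}\label{operator}
(a+b\vartheta)\bigl(\Omega^2\phi(\tau)\bigr)
=\pi\bigl(\phi(\tau)-i\Im(\tau)\phi'(\tau)\bigr),
\end{equation}
valid at the given point for every holomorphic $\phi$ \cite[Proposition 1]{GR}.
One has $b=\sqrt{r(1-z)}$. We call $z$ a \emph{CM point} if $\tau$ is quadratic
over $\Q$. In that case $z$, $a$ and $b$ are algebraic \cite{Ch}, \cite{CG}.

We always regard $a$ and $b$ as constants when we differentiate. The operator
$D=\frac a2+b\vartheta$ satisfies $(a+b\vartheta)(FG)=F\,DG+G\,DF$. Taking
$\phi=1$ and $\phi=\tau$ in \eqref{operator}, we find that
\begin{equation}\label{D}
D\Omega=\frac{\pi}{2\Omega},\qquad D(\Omega\tau)=\frac{\pi\bar\tau}{2\Omega}.
\end{equation}
Finally, $\pi^2H(\frac12)=8\kappa\cot\pi\kappa$, so \eqref{Lambda} becomes
\begin{equation}\label{Lambda2}
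\Lambda=8\kappa\cot(\pi\kappa)\,(a+b\vartheta)
\sum_{n=0}^\infty\frac{(1-\kappa)_n(1)_n(1+\kappa)_n}{(\frac32)_n^3}\,z^{n+1/2}.
\end{equation}

\section{The shifted series as a norm}

Put $u=e^{i\varphi}$ and $W=u+u^{-1}-2\xi=2\cos\varphi-2\cos\theta$. Define
\[
\omega_\pm=e^{\pm i\kappa\varphi}\,W^{-1/2}\,d\varphi,\qquad
F_\pm(\varphi)=\int_{-\theta}^{\varphi}\omega_\pm .
\]
The Mehler--Dirichlet formula states that $F_\pm(\theta)=\Omega$. We let $D$ act
with $\varphi$ held fixed. Since $b\vartheta=\frac12\sqrt r\sin\theta\,\partial_\theta$,
\begin{equation}\label{Domega}
D\omega_\pm=\tfrac12\bigl(a-\sqrt r\,z/W\bigr)\,\omega_\pm .
\end{equation}

\begin{proposition}\label{prop:area}
Let $\Psi=(DF_-)\,\omega_+-(DF_+)\,\omega_-$. Then
$\displaystyle\int_{-\theta}^{\theta}\Psi=\tfrac i2\Lambda\tan\pi\kappa$.
\end{proposition}

\begin{proof}
Let $I=\int_{-\theta}^\theta(F_-\omega_+-F_+\omega_-)$, and substitute
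$\varphi=\theta\sin t$. The functions $F_\pm$ are holomorphic in $(t,\theta)$,
including at $t=\pm\pi/2$. If $D$ acts with $t$ fixed instead of $\varphi$, then
$DF_+$ and $DF_-$ change by the same multiple of $\omega_+/d\varphi$ and
$\omega_-/d\varphi$, so $\Psi$ does not change. We may therefore differentiate
under the integral sign and integrate by parts. The boundary terms vanish, because
$F_+=F_-$ at both ends. This gives
\[
(a+b\vartheta)I=2\int_{-\theta}^\theta\Psi .
\]

It remains to compute $I$, and we may assume that $0<\theta<\pi/2$. Write the two
variables in the iterated integral as $\sigma-\chi$ and $\sigma+\chi$. The product
of the two values of $W$ factors, and
\[
I=2i\int_0^\theta\sin(2\kappa\chi)\int_{\chi-\theta}^{\theta-\chi}
\frac{d\sigma}{\sqrt{(\cos\sigma-\cos(\theta-\chi))(\cos\sigma-\cos(\theta+\chi))}}\,d\chi .
\]
Put $k=\sin\chi/\sin\theta$, and let $\mathbf K$ be the complete elliptic
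integral of the first kind. By the substitution $\tan(\sigma/2)$ and Landen's
transformation, the inner integral equals
\[
\frac{4}{(1+k)\sin\theta}\,\mathbf K\Bigl(\frac{1-k}{1+k}\Bigr)
=\frac{2\,\mathbf K(\sqrt{1-k^2})}{\sin\theta}.
\]
Hence $I=4i\int_0^1\mathbf K(\sqrt{1-k^2})\,\frac{\sin2\kappa\chi}{\cos\chi}\,dk$.
Now insert the classical formulas
\[
\frac{\sin2\kappa\chi}{\cos\chi}
=2\kappa\sum_{n=0}^\infty\frac{(1-\kappa)_n(1+\kappa)_n}{(\frac32)_n\,n!}\sin^{2n+1}\chi,
\qquad
\int_0^1k^{2n+1}\mathbf K(\sqrt{1-k^2})\,dk=\frac{n!^2}{(\frac32)_n^2}.
\]
They show that $I$ is $8i\kappa$ times the sum in \eqref{Lambda2}.
\end{proof}

Let $\zeta=e^{2\pi i\kappa}$ and $\mathcal O=\Z[\zeta]$. The group
$\mathcal O^\times$ has order $d$. Normalize the integrals by
\[
v_\pm=F_\pm/\Omega,\qquad v_\pm^*=2\Omega\,DF_\pm/\pi .
\]
These are multivalued functions of $u$, branched at $0,\infty,\lambda,\lambda^{-1}$.

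\begin{lemma}\label{lem:mon}
For each loop in the punctured $u$-sphere there are
$\varepsilon\in\mathcal O^\times$ and $\beta,\beta'\in\mathcal O$, such that
continuation along the loop acts by
\begin{align*}
v_+&\mapsto\varepsilon v_++\beta+\beta'\tau, &
v_-&\mapsto\bar\varepsilon v_-+\bar\beta+\bar\beta'\tau,\\
v_+^*&\mapsto\varepsilon v_+^*+\beta+\beta'\bar\tau, &
v_-^*&\mapsto\bar\varepsilon v_-^*+\bar\beta+\bar\beta'\bar\tau .
\end{align*}
\end{lemma}

\begin{proof}
It suffices to prove the first line for real $\theta$ and for three generating
loops. The loops around $\lambda^{-1}$ and $\lambda$ give $v_\pm\mapsto-v_\pm$ and
$v_\pm\mapsto2-v_\pm$. To circle $u=0$, let $\varphi$ increase by $2\pi$ and pass
above $\theta$ and $2\pi-\theta$. At each of these points $W^{-1/2}$ acquires a
factor $i$. The integral of $\omega_\pm$ between them is
\[
ie^{\pm i\pi\kappa}\Omega(\pi-\theta)=(1+\zeta^{\pm1})\,\tau\,\Omega .
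\]
Thus $v_\pm\mapsto-\zeta^{\pm1}v_\pm+1+(1+\zeta^{\pm1})\tau$. To get the second
line, multiply the first by $\Omega$ and apply \eqref{D}.
\end{proof}

The forms $\omega_\pm$ become holomorphic differentials on a cyclic cover $C$ of
the $u$-sphere, of degree $d$. Up to constant factors $\omega_-=dx/y$, and
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
\ell&\multicolumn{1}{c|}{C}&u&\omega_+&Y\\\hline
1&y^2=x(x^6-2\xi x^3+1)&x^3&x^2\,dx/y&y/x^2\\
2&y^2=x(x^4-2\xi x^2+1)&x^2&x\,dx/y&y(x+1)/x^2\\
3&y^2=x^6-2\xi x^3+1&x^3&x\,dx/y&y(x+1)/x^2
\end{array}
\]
The deck group is $\mathcal O^\times$, and $\varepsilon$ multiplies $\omega_\pm$
by $\varepsilon^{\pm1}$. Let $\iota$ be the involution of $C$ which inverts $x$
and fixes the function $Y$ in the last column. It corresponds to
$\varphi\mapsto-\varphi$, so $v_\pm\circ\iota=1-v_\mp$. It also inverts the function
\[
h=\frac{u-\lambda}{\lambda u-1}.
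\]

Call a nonconstant map $f\colon C\to E$ to an elliptic curve \emph{admissible} if
it sends every point above $u=\lambda^{\pm1}$ to the origin, and pulls back
holomorphic differentials into $\CC\omega_++\CC\omega_-$. If $E=\CC/L$, then $f$
is given by
\[
w=Av_++Bv_-\pmod L
\]
for some constants $A$ and $B$. The norm of $h$ along $f$ has no zero or pole away
from the origin, so it is a nonzero constant. We denote it by $\Nm(f)$.

\begin{proposition}\label{prop:norm}
Let $f$ be admissible, and let $S$ be the area of $\CC/L$. Put
\[
m(f)=\frac dS\,(A\bar A-B\bar B)\tan\pi\kappa .
\]
Then
\[
\Nm(f)^2=e^{-im(f)\Lambda}\qquad\text{and}\qquad
\deg f=\frac{d\sqrt r}{S}\,(A\bar A+B\bar B).
\]
\end{proposition}

\begin{proof}
Let $Z$ be the Weierstrass zeta function of $L$, corrected by a linear term so
that $Z(w)-\pi\bar w/S$ is periodic. Choose a nonzero point $P_0\in E$,
represented by $w_0\in\CC$, and put
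\[
w^*=\bar Av_-^*+\bar Bv_+^*,\qquad \Phi_f=Z(w-w_0)-\pi w^*/S .
\]
By Lemma \ref{lem:mon}, $w^*-\bar w$ is single-valued on $C$. Hence $\Phi_f$ is a
rational function on $C$, and
\begin{equation}\label{dPhi}
d\Phi_f=f^*dZ(w-w_0)-\frac{2\Omega}{S}\bigl(\bar A\,D\omega_-+\bar B\,D\omega_+\bigr).
\end{equation}
The deck transformation $\varepsilon$ turns $f$ into the admissible map given by
$w_\varepsilon=\varepsilon Av_++\bar\varepsilon Bv_-$. By the same lemma, it turns
$\Phi_f$ into the function attached to that map. Since $\sum\varepsilon^2=0$, the
trace to the $u$-sphere is
\begin{equation}\label{trace}
\Tr(\Phi_f\,f^*dw)=\sum_{\varepsilon}Z(w_\varepsilon-w_0)\,dw_\varepsilon
-\frac{2d}{S}\bigl(A\bar A\,(DF_-)\omega_++B\bar B\,(DF_+)\omega_-\bigr).
\end{equation}
By \eqref{Domega}, the only poles of $w^*$ are simple poles above $\lambda^{\pm1}$.
So \eqref{trace} has only simple poles. Each point of $f^{-1}(P_0)$ contributes
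its multiplicity to the residue at its image. Near $\varphi=\theta$, both
$(DF_-)\omega_+$ and $(DF_+)\omega_-$ are asymptotic to
$\frac14\sqrt r\,d\varphi/(\varphi-\theta)$, and the same holds with $-\theta$ in
place of $\theta$. The residues of \eqref{trace} add up to zero, and this gives the
formula for $\deg f$.

The map $f'=-f\circ\iota$ is admissible, and has $A$ and $B$ interchanged.
Subtract the two instances of \eqref{trace}. The poles at $\lambda^{\pm1}$ cancel,
so
\begin{equation}\label{Q}
\Tr(\Phi_f\,f^*dw)-\Tr(\Phi_{f'}\,f'^*dw)=\frac{dQ}{Q},
\end{equation}
where $Q(u)$ is a rational function whose divisor is the image of
$f^*(P_0)-f'^*(P_0)$.

For general $P_0$, integrate \eqref{Q} from $\varphi=-\theta$ to $\varphi=\theta$.
The functions $w_\varepsilon$ run from $0$ to $\varepsilon A+\bar\varepsilon B$,
and for $f'$ the same endpoints occur in a different order. As $Z$ has integer
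residues, the integrals involving $Z$ cancel modulo $2\pi i$. What remains is
$-2m(f)\cot(\pi\kappa)\int\Psi$, which equals $-im(f)\Lambda$ by Proposition
\ref{prop:area}. On the other hand, factoring $Q$ shows that
\[
\frac{Q(\lambda)}{Q(\lambda^{-1})}=\prod_{P}h(P)^{\ord_PQ}
=\frac{\Nm(f)}{\Nm(f')}=\Nm(f)^2. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:alg}
Suppose that $\tau$ is a root of a quadratic polynomial with integer coefficients
and leading coefficient $N>0$. Put
\[
m=2dN/\ell,\qquad K=\Q\bigl(z,\;ib\,z^{1/2}\cot\pi\kappa\bigr).
\]
Then $\alpha^m\in K$. If $K\neq\Q(z)$, then the norm of $\alpha^m$ from $K$ to
$\Q(z)$ equals $1$.
\end{theorem}

\begin{proof}
We first construct admissible maps. Let $L=\Z+\Z\tau$. Given
$\mu_1,\mu_2\in\Z[N\tau]$, not both zero, define $A$ and $B$ by
\begin{equation}\label{AB}
A+B=\mu_1,\qquad A\zeta+B\bar\zeta=\mu_2 .
\end{equation}
Then $A\beta+B\bar\beta\in\Z[N\tau]$ for all $\beta\in\mathcal O$, and
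$\Z[N\tau]L\subset L$. By Lemma \ref{lem:mon}, the periods of $Av_++Bv_-$ lie in
$L$, and so do its values above $\lambda^{\pm1}$. It therefore defines an
admissible map $f$. Solving \eqref{AB} gives
$A\bar A-B\bar B=\Im(\mu_2\bar\mu_1)/\sin2\pi\kappa$, and hence
\begin{equation}\label{mf}
m(f)=\frac{2d}{\ell}\cdot\frac{\Im(\mu_2\bar\mu_1)}{\Im\tau}\in m\Z .
\end{equation}
Take $(\mu_1,\mu_2)=(1,N\tau)$. Then $m(f)=m$ and $\alpha^m=\Nm(f)^2$.

Next we describe $m(f)$ algebraically, for an arbitrary admissible $f$. Let
$\deg_\pm f$ be the constants for which the push-forward under $f$ of the
$\omega_\pm$-component of $f^*dw$ is $(\deg_\pm f)\,dw$. Their sum is $\deg f$.
The forms $dv_+$ and $dv_-$ are orthogonal, because they belong to different
characters, and $\iota$ shows that they have the same norm. Integrating against
$d\bar w$, we see that $\deg_+f:\deg_-f=A\bar A:B\bar B$. Proposition
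\ref{prop:norm} now gives
\begin{equation}\label{degpm}
\deg_+f-\deg_-f=m(f)\sqrt r\cot\pi\kappa .
\end{equation}

Return to the map with $m(f)=m$, and let $\sigma$ be an automorphism of $\CC$
fixing $z$. Since $z=-(\lambda-\lambda^{-1})^2/4$ and $r\cot^2\pi\kappa\in\Q$,
there are signs $\epsilon_1,\epsilon_2$ with
\[
\sigma(\lambda)=\pm\lambda^{\epsilon_1},\qquad
\sigma(\sqrt r\cot\pi\kappa)=\epsilon_2\sqrt r\cot\pi\kappa .
\]
The conjugate curve $C^\sigma$ is isomorphic to $C$ by a map covering
$u\mapsto\pm u$. This isomorphism respects each of the lines $\CC\omega_\pm$, and
it carries $h^\sigma$ to $\pm h^{\epsilon_1}$. Thus $f^\sigma$ gives an admissible
map $f_1\colon C\to E^\sigma$ with
\[
\sigma(\Nm(f)^2)=\Nm(f_1)^{2\epsilon_1},\qquad \deg_\pm f_1=\sigma(\deg_\pm f).
\]
By \eqref{degpm}, $m(f_1)=\epsilon_2m$. Proposition \ref{prop:norm}, applied to
$f_1$, yields $\sigma(\alpha^m)=\alpha^{\epsilon_1\epsilon_2m}$. Finally,
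$\epsilon_1\epsilon_2$ is the sign by which $\sigma$ acts on
\[
(\lambda^2-\lambda^{-2})\sqrt r\cot\pi\kappa=4ib\,z^{1/2}\cot\pi\kappa .
\]
Both assertions follow.
\end{proof}

\section{The prime factorization}

The number $\log\alpha=-i\Lambda$ is the sum of $-i\pi^2H(x)(a+bx)z^x$ over the
positive half-integers. The residues of the same function at the negative
half-integers form the series
\begin{equation}\label{R}
R=\frac{i\cot\pi\kappa}{\kappa}\sum_{n=0}^\infty
u_n\bigl(a-b(n+\tfrac12)\bigr)z^{-n-1/2},\qquad
u_n=\frac{(\frac12)_n^3}{(1-\kappa)_n\,n!\,(1+\kappa)_n}.
\end{equation}
For $\ell=1,2,3$, the quotient $u_n/c^n$ equals
\[
\frac{(2n)!^3}{n!^3(3n+1)!},\qquad \frac{(2n)!^4}{n!^4(4n+1)!},\qquad
\frac{(2n)!^4(3n)!}{n!^5(6n+1)!}
\]
respectively. In Legendre's formula for the valuation of these quotients, each
power of $p$ contributes at least $-1$. Hence
\begin{equation}\label{tail}
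\ord_p(u_nz^{-n})\ge n\ord_p(c/z)-\frac{\log(1+n/\kappa)}{\log p},
\end{equation}
and $R$ converges $p$-adically when $\ord_p(c/z)>0$.

For the rest of this section, fix a prime $p$ and an embedding
$\overline\Q\to\CC_p$. Extend it to a field isomorphism $\CC\cong\CC_p$, and use
this to transport algebraic identities. Except in Lemma \ref{lem:J}, $|\cdot|$ is
the $p$-adic absolute value.

We use some standard facts about curves over $\CC_p$ \cite[Chapter 4]{Be}. Say that
an extension of $|\cdot|$ to a function field has \emph{positive genus} if its
residue field is the function field of a curve of positive genus. An elliptic
curve has such an extension only if it has good reduction. The extension is then
unique, and is the Gauss norm of a smooth Weierstrass model. In particular it is
invariant under translations and negation. Its complement in the analytic curve is
the disjoint union of the open residue discs. An annulus is connected and has no
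point of positive genus, so a map from an annulus to the curve lands in a single
residue disc. For residues on annuli we refer to \cite{Cm}.

\begin{lemma}\label{lem:val}
Consider an extension of $|\cdot|$ to $\CC_p(C)$ of positive genus. If $|h|\ne1$,
then $|c/z|<1$ and $|h|=|c/z|^{\pm1/2}$.
\end{lemma}

\begin{proof}
Put $M=|h+h^{-1}|$. We have $M=\max(|h|,|h|^{-1})>1$, and we must show that
$M=|z/c|^{1/2}$. Direct calculation gives
\begin{equation}\label{hh}
h+h^{-1}=2\xi-\frac{4z}{W},\qquad
h+h^{-1}\pm2=\frac{(2\xi\pm2)(u+u^{-1}\mp2)}{W}.
\end{equation}
The quotient $E_0=C/\iota$ has genus one, with coordinates $Y$ and $t=x+x^{-1}$.
Our absolute value is not invariant under $\iota$, so its restriction to
$\CC_p(E_0)$ has the same residue field. The restriction is therefore the Gauss
norm. For any Weierstrass equation of $E_0$, with coordinates $x_1,y_1$ and
discriminant $\Delta$, the function $\psi=2y_1+a_1x_1+a_3$ satisfies
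\begin{equation}\label{psi}
|\psi|^2=|\Delta|^{1/2}.
\end{equation}
Indeed both sides scale in the same way, and both equal $1$ on a smooth model.

\emph{Level $1$.} The curve is $Y^2=W=t^3-3t-2\xi$, and $\Delta=1728z$. By
\eqref{psi} and \eqref{hh},
\[
|W|=|108z|^{1/2},\qquad |h+h^{-1}-2\xi|=|4z/27|^{1/2}.
\]
Suppose that $p=3$. As $|2\xi|\le\max(1,|z|^{1/2})$, the condition $M>1$ forces
$M=|z/27|^{1/2}$. Suppose that $p\ne3$. Then $M>1$ forces $|2\xi|>1$, so
$|W|=|2\xi+2|$ and $M=|t^3-3t-2|$. Thus $|t|>1$ and $M=|t|^3$. Points of order $3$
are integral on a smooth model, so $|t-t_0|=|\Delta|^{1/6}$ for every root $t_0$ of
the division polynomial $3t^4-18t^2-24\xi t-9$. One of these roots has $|t_0|\le1$.
Hence $M=|\Delta|^{1/2}=|64z|^{1/2}$.

\emph{Level $2$.} With $T=t+2$, the curve is $Y^2=TW=T(T^2-4T+2-2\xi)$, and
$\Delta=512(1-\xi)^2(1+\xi)$. Translation by $(0,0)$ sends $T$ to $(2-2\xi)/T$, so
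$|T|^2=|2-2\xi|$. Since $u+u^{-1}-2=T(T-4)$, equations \eqref{hh} and \eqref{psi}
give
\[
M=|(1+\xi)/2|^{1/2}\,|T-4| .
\]
If $|T|\le|4|$, then $|1-\xi|\le|8|$ and $M\le1$. So $|T|>|4|$, and $M=|z|^{1/2}$.

\emph{Level $3$.} The curve is $Y^2=(t+2)W$, with $W=t^3-3t-2\xi$. Put
$a_3=(1+\xi)/54$ and $x_1=-3a_3/(t+2)$. This gives the model
$y_1^2+x_1y_1+a_3y_1=x_1^3$, with
\[
\psi^2=\frac{a_3^2\,W}{(t+2)^3},\qquad \Delta=\frac{a_3^3(1-\xi)}2,\qquad
h+h^{-1}-2=\frac{(2\xi-2)(x_1+a_3)^2}{\psi^2}.
\]
Negation shows that $|y_1+x_1+a_3|=|y_1|$, so $|x_1|^3=|y_1|^2$. Translation by
$(0,0)$ sends $x_1$ to $-a_3y_1/x_1^2$, so $|x_1|^3=|a_3y_1|$. Therefore
$|y_1|=|a_3|$ and $|x_1|=|a_3|^{2/3}$. It follows that $|x_1+a_3|\le|a_3|$, and
\[
M\le|8(1-\xi)a_3|^{1/2}=|4z/27|^{1/2},
\]
with equality if $|a_3|>1$. If $|a_3|\le1$ the bound is at most $1$, which is
excluded.
\end{proof}

To bring in the series $R$, we use the coordinate $X=1-\lambda/u$ and the parameter
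$\eta=1/(\lambda^2-1)$. Then $1/z=-4\eta(1+\eta)$, and
\begin{equation}\label{perturb}
\omega_\pm=\frac{\lambda^{\pm\kappa}}{(\lambda^{-1}-\lambda)^{1/2}}\,
(1+\eta X)^{-1/2}\,\omega^0_\pm,\qquad
\omega^0_\pm=X^{-1/2}(1-X)^{-1/2\mp\kappa}\,dX .
\end{equation}
Expand $X^j\omega^0_-$ at $X=\infty$, integrate it term by term, and multiply by
$X^k\omega^0_+$. Let $q_{jk}\in\Q$ be the coefficient of $dX/X$ in the result, and
put
\[
J=\frac{1}{\lambda^{-1}-\lambda}\sum_{j,k\ge0}
\binom{-1/2}{j}\binom{-1/2}{k}\,q_{jk}\,\eta^{j+k}.
\]

\begin{lemma}\label{lem:J}
As power series in $\eta$, we have
$\kappa(\lambda-\lambda^{-1})J=\sum_{n\ge0}u_nz^{-n}$.
\end{lemma}

\begin{proof}
Let $\eta$ be a small complex number. For two forms with reciprocal nontrivial
multipliers on the annulus $1<|X|<1/|\eta|$, put
$\langle\omega,\omega'\rangle=\frac1{2\pi i}\oint\omega'\int\omega$, where the
primitive has the same multiplier as $\omega$. This pairing is antisymmetric, and
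$J=\langle\omega_-,\omega_+\rangle$. We can keep the contour fixed in the $u$-plane
while $\theta$ varies.

Put $\delta=\sin\theta\,\partial_\theta$, $V=(\kappa^2-\frac14)z$ and $g=W^{-1/2}$.
From $g_{\theta\theta}+\cot\theta\,g_\theta-\frac14g=g_{\varphi\varphi}$ we obtain
\[
(\delta^2+V)\omega_\pm=z\,dG_\pm,\qquad
G_\pm=e^{\pm i\kappa\varphi}(g_\varphi\mp i\kappa g).
\]
Moreover,
\[
G_-\omega_+-G_+\omega_-=2i\kappa g^2\,d\varphi,\qquad
G_-\delta\omega_+-G_+\delta\omega_-=i\kappa\,\delta(g^2)\,d\varphi .
\]
Let $J_1=\langle\delta\omega_-,\delta\omega_+\rangle$ and
$J_2=\frac{\kappa}{2\pi}\oint g^2\,d\varphi$. Then
\[
\delta^2J=2J_1-2VJ+2zJ_2,\qquad \delta J_1=-V\delta J+z\,\delta J_2 .
\]
By the residue theorem $z^{1/2}J_2$ is constant. Eliminating $J_1$ gives
\[
\delta^3J+4V\delta J+2(\delta V)J=4z^{1/2}\delta(z^{1/2}J_2)=0 .
\]
The operator on the left is $8\xi$ times
$\vartheta^3-z(\vartheta+s)(\vartheta+\frac12)(\vartheta+1-s)$. Its solutions in
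$z^{-1/2}\CC[[1/z]]$ are the multiples of $\sum u_nz^{-n-1/2}$. The constant is
fixed by $q_{00}=-1/\kappa$.
\end{proof}

\begin{theorem}\label{thm:val}
Let $z$ be a CM point, and let $m$ be as in Theorem \ref{thm:alg}.
\begin{enumerate}
\item If $\ord_p(c/z)\le0$, then $\ord_p\alpha=0$.
\item If $\ord_p(c/z)>0$, then $\ord_p\alpha=e_p\ord_p(c/z)$, where
\[
e_p\in\tfrac1m\Z,\qquad e_p^2\le r\cot^2\pi\kappa .
\]
\item In the second case, if $p$ is odd or $\ell=1$, then $e_p$ is the $p$-adic sum
of the series $R$ in \eqref{R}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\colon C\to E$ be any of the maps \eqref{AB}. The curve $E$ has complex
multiplication, so it has good reduction over $\CC_p$. By L\"uroth's theorem, every
extension of its Gauss norm to $\CC_p(C)$ has positive genus. Lemma \ref{lem:val}
therefore applies to all roots of the characteristic polynomial of $h$ over
$\CC_p(E)$. If $|c/z|\ge1$ they are all units, and (1) follows.

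Otherwise put $\varrho=|c/z|^{1/2}<1$. Let $k_\pm$ be the number of roots of
absolute value $\varrho^{\pm1}$. The other roots are units, so Proposition
\ref{prop:norm} gives
\[
m(f)\,e_p=k_+-k_- .
\]
Taking $m(f)=m$ shows that $e_p\in\frac1m\Z$. For every $f$ with $m(f)>0$, we also
see that $\pm e_p$ is at most
\[
\frac{\deg f}{m(f)}=\sqrt r\cot(\pi\kappa)\,\frac{A\bar A+B\bar B}{A\bar A-B\bar B}.
\]
The field $\Q(\tau)$ is dense in $\CC$, so we can let $\mu_2/\mu_1$ tend to $\zeta$
in \eqref{AB}. Then $B/A\to0$, which proves (2).

To prove (3), take $m(f)=m$. We must show that $k_+-k_-=mR$, and we do so by
computing the residue of \eqref{Q} on an annulus. Replacing $\lambda$ by
$\lambda^{-1}$ leaves \eqref{dPhi} and \eqref{Q} alone, inverts $h$, and changes the
sign of $z^{1/2}=(\lambda-\lambda^{-1})/2i$. So it changes the sign of both sides of
the desired identity, and we may assume that $|\lambda|\ge1$.

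\emph{The annulus.} Since $X=(\lambda-\lambda^{-1})h/(1-h/\lambda)$, the disc
$|h|<1$ is the disc $|X|<|4z|^{1/2}$. The circle $|h|=\varrho$ becomes
$|X|=\rho_0$, where $\rho_0=|4c|^{1/2}$. Let $\mathcal A$ be the annulus
$\rho_0<|X|<\rho$, with $\rho$ close to $\rho_0$.

If $p$ is odd, then $|\eta|\rho_0=\varrho/|\lambda|<1$. If $p=2$ and $\ell=1$, then
$|\eta|\rho_0=|16z|^{-1}<|4|$. In both cases the binomial series for
$(1+\eta X)^{-1/2}$ converges on $\mathcal A$. By \eqref{perturb}, we can then
identify $C$ over $\mathcal A$ with the degree $d$ cover $C_0$ of the $X$-line on
which $\omega^0_\pm$ are defined.

The part of $C_0$ where $|X|>\rho_0$ is a disjoint union of open discs, and the
preimage of $\mathcal A$ consists of their boundary annuli. To see this, suppose
first that $p\ne3$ or $\ell=2$. Then $(1-1/X)^s$ converges for $|X|>\rho_0$, and the
cover is obtained by extracting a root of $X$. If $p=3$ and $\ell\ne2$, write
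$1-X=x_0^3$. The region becomes the disc $|x_0-1|>|3|^{1/2}$ around infinity. The
curve $C_0$ is obtained by adjoining the square root of $x_0(1-x_0^3)$ or of
$1-x_0^3$. This is a tame double cover with exactly one branch point in that disc,
so the preimage is again a disc.

\emph{The pairing.} For exact forms on the preimage of $\mathcal A$, put
\[
\langle\omega,\omega'\rangle=\frac1d\sum\Res\Bigl(\omega'\int\omega\Bigr).
\]
The sum runs over the annuli, oriented compatibly with $X$. This pairing is
continuous, antisymmetric and invariant under the deck group. In particular it
vanishes on two forms that both have the character of $\omega_+$, or both that of
$\omega_-$.

The forms $X^j\omega^0_\pm$ have poles only above $X=\infty$. Their residues vanish,
because their exponents there are not integers. So they have meromorphic primitives
on the discs, and the residue theorem on those discs gives
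$\langle X^j\omega^0_-,X^k\omega^0_+\rangle=q_{jk}$. Hence $\omega_\pm$ are exact on
the annuli, and $\langle\omega_-,\omega_+\rangle=J$. Differentiating term by term,
we get
\begin{equation}\label{DJ}
\langle D\omega_-,\omega_+\rangle+\langle\omega_-,D\omega_+\rangle=(a+b\vartheta)J .
\end{equation}
This calculation holds $X$ fixed. Holding $u$ fixed instead changes $D\omega_\pm$ by
$d(G\omega_\pm/dX)$, for a single rational function $G(X)$, and the two corrections
cancel in \eqref{DJ}.

Since $|\lambda|\ge1$, we have $|1+\eta|=\max(1,|\eta|)$. So $|c/z|<1$ holds on the
whole closed disc of radius $|\eta|$ about $\eta=0$, and Lemma \ref{lem:J} is valid
$p$-adically on that disc. Therefore
\begin{equation}\label{JR}
(a+b\vartheta)J=-\tfrac12R\tan\pi\kappa .
\end{equation}

\emph{The residue.} The maps $f$ and $f'$ send each of our annuli into one residue
disc of $E$. Choose $P_0$ outside these discs. By avoiding finitely many more, we
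can also arrange that the characteristic polynomial of $h$ keeps its Newton polygon
when specialized at $\pm P_0$. Then $Q$ has no zero or pole in $\mathcal A$, and its
number of zeros minus poles in $|X|\le\rho_0$ is $k_+-k_-$. This is the residue of
the right side of \eqref{Q}.

On a residue disc not containing $P_0$, the form $dZ(w-w_0)$ has an analytic
primitive, and the product of that primitive with $dw$ is exact. So the first term
of \eqref{dPhi} contributes nothing to the residue of the left side. The second term
gives
\[
\Res_{\mathcal A}\Tr(\Phi_f\,f^*dw)=-\frac{2d}{S}
\bigl(A\bar A\,\langle D\omega_-,\omega_+\rangle
+B\bar B\,\langle D\omega_+,\omega_-\rangle\bigr).
\]
Subtract the same expression for $f'$, and apply \eqref{DJ} and \eqref{JR}. We
conclude that
\[
k_+-k_-=-2m\cot(\pi\kappa)\,(a+b\vartheta)J=mR. \qedhere
\]
\end{proof}

\section{Explicit formulas}

Theorems \ref{thm:alg} and \ref{thm:val} reduce each conjectured evaluation to a few
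congruences and one rough numerical estimate. Denominator bounds are also combined
with numerical estimates in \cite{CSZ}, for the Taylor coefficients at the shift $0$.

\subsection{Rational formulas}

Tables \ref{tab:neg} and \ref{tab:pos} list the $32$ series, with the values of $r$,
$z$ and $a/b$ taken from \cite{CG}. We have $\tau=(1+i\sqrt r)/2$ if $z<0$, and
$\tau=i\sqrt r/2$ if $z>0$. In every case $b=\sqrt{r(1-z)}$.

\begin{theorem}\label{thm:table}
For the series in Table \ref{tab:neg}, we have $\Lambda=i\log\alpha$ with the listed
value of $\alpha$. For the series in Table \ref{tab:pos}, $\Lambda$ has the listed
value. In particular, \eqref{chud} and \eqref{rama} hold.
\end{theorem}

These are the values conjectured in \cite{G19} and \cite{CG}, apart from misprints.
In the arXiv versions, the entry $(\ell,r)=(2,9)$ of \cite{CG} has an extra factor
$3/2$, and the entry $(2,10)$ of \cite{G19} has a wrong sign.

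\begin{proof}
In every row we can take $N=\ell$, so $m=12,8,12$ in levels $1,2,3$. If $z<0$, then
$\alpha$ is real and positive, and $K=\Q$ except that $K=\Q(\sqrt7)$ for
$(\ell,r)=(2,7)$. If $z>0$, then $K$ is the imaginary quadratic field containing the
bracketed numbers in the table, and $K=\Q(\sqrt{-3})$ for $(\ell,r)=(2,6)$.

We treat \eqref{chud} first. Here $c/z=-40020^3$, and $-R$ is the series
\eqref{chudp}. Thus $\alpha^{12}$ is a positive rational number involving only the
primes $2,3,5,23,29$. Also $12e_p$ is an integer between $-88$ and $88$. The first
term of \eqref{chudp} gives
\[
3e_2\equiv-19\pmod{2^6},\qquad 3e_{23}\equiv-11\pmod{23^3},\qquad
3e_{29}\equiv5\pmod{29^3},
\]
and the first two terms give $3e_5\equiv13\pmod{5^4}$. Each congruence has only one
solution in the allowed range. Hence
\[
\log\alpha-\log\frac{3^{21}\,5^{13}\,29^5}{2^{38}\,23^{11}}\in\frac{\log3}{12}\,\Z .
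\]
Both logarithms lie between $0$ and $10^{-6}$, so they are equal. This also shows
that $e_3=7$, and Theorem \ref{thm:val} gives the five sums of \eqref{chudp} stated
in the introduction.

The other rows go the same way. Only primes with $\ord_p(c/z)>0$ can occur in
$\alpha$. If $K\ne\Q$, then $\alpha^m$ has norm $1$. In that case only split primes
occur, and one embedding above each of them is enough. We use the embedding in which
$88+13\sqrt7$, or the relevant bracketed number, is not a unit. If $K=\Q$, we
postpone the prime $3$ in level $1$, and the prime $2$ in levels $2$ and $3$.

Every remaining prime appears in the column headed $e_p$, and Theorem
\ref{thm:val}(3) applies to it. An entry $e\,(p^j)$ records the congruence
$R\equiv e\pmod{p^j}$. It is obtained by adding the terms of \eqref{R} with $n\le4$,
since the later terms are divisible by $p^j$ by \eqref{tail}. Let $m'$ be the part
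of $m$ prime to $p$. Every entry satisfies
\[
p^j/m'>|e|+\sqrt r\cot\pi\kappa ,
\]
so Theorem \ref{thm:val}(2) forces $e_p=e$.

Let $\Lambda_0$ be the claimed value, and put $\alpha_0=e^{-i\Lambda_0}\in K$. The
exponents just found agree with those of $\alpha_0$. Therefore $(\alpha/\alpha_0)^m$
is a power of the postponed prime if $K=\Q$, and a power of $8+3\sqrt7$ if
$K=\Q(\sqrt7)$. If $K$ is imaginary, it is a root of unity of order at most $6$. In
all cases, either $\Lambda=\Lambda_0$ or
\[
|\Lambda-\Lambda_0|\ge\frac{\log2}{12}>0.05 .
\]
The ratio of consecutive terms in \eqref{Lambda} has absolute value less than $|z|$,
and ten terms give $\Lambda$ to within $0.01$ in every row. The sums are shown in the
last column, and they rule out the second alternative.
\end{proof}

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{ccccccc}
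\hline
$\ell$&$r$&$-1/z$&$a/b$&$\alpha$&$e_p$&$\Lambda/i$\\
\hline\hline
1&7&$125/64$&$\frac{8}{63}$&$3^3/5$&$-\frac13\,(5^3)$&1.686\\
1&11&$512/27$&$\frac{15}{154}$&$2$&$\frac13\,(2^5)$&0.693\\
1&19&$512$&$\frac{25}{342}$&$2^5/3^3$&$\frac53\,(2^5)$&0.170\\
1&27&$40^3/9$&$\frac{31}{506}$&$3^3\cdot5/2^7$&$-\frac73\,(2^5),\ \frac13\,(5^3)$&0.053\\
1&43&$80^3$&$\frac{263}{5418}$&$2^23^9/5^7$&$\frac13\,(2^6),\ -\frac73\,(5^3)$&0.008\\
1&67&$440^3$&$\frac{10177}{261702}$&$2^{13}11^5/(3^35^{11})$&
 $\frac{13}3\,(2^5),\ -\frac{11}3\,(5^3),\ \frac53\,(11^3)$&0.001\\
1&163&$53360^3$&$\frac{13591409}{545140134}$&$3^{21}5^{13}29^5/(2^{38}23^{11})$&
 $-\frac{19}3\,(2^6),\ \frac{13}3\,(5^4),\ -\frac{11}3\,(23^3),\ \frac53\,(29^3)$&0.000\\
\hline
2&5&$4$&$\frac{3}{20}$&$2^2$&none&1.386\\
2&7&$63^2/16^2$&$\frac{8}{65}$&$(88+13\sqrt7)^2/3^8$&$2\,(3^4)$&0.826\\
2&9&$48$&$\frac{3}{28}$&$3^3/2^4$&$3\,(3^4)$&0.523\\
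2&13&$18^2$&$\frac{23}{260}$&$3^4/2^6$&$1\,(3^4)$&0.236\\
2&25&$5\cdot72^2$&$\frac{41}{644}$&$2^{18}/(3^45^5)$&$-1\,(3^4),\ -5\,(5^3)$&0.035\\
2&37&$882^2$&$\frac{1123}{21460}$&$2^23^{20}/7^{12}$&$5\,(3^5),\ -3\,(7^4)$&0.008\\
\hline
3&3&$16/9$&$\frac15$&$3^3/2^2$&$3\,(3^3)$&1.910\\
3&17/3&$16$&$\frac{7}{51}$&$2^6/3^3$&$-1\,(3^3)$&0.863\\
3&25/3&$80$&$\frac19$&$3^9/(2^25^5)$&$3\,(3^4),\ -5\,(5^3)$&0.454\\
3&41/3&$2^{10}$&$\frac{53}{615}$&$2^{24}/3^{15}$&$-5\,(3^4)$&0.156\\
3&49/3&$3024$&$\frac{13}{165}$&$7^7/(2^{10}3^6)$&$-1\,(3^5),\ 7\,(7^3)$&0.098\\
3&89/3&$500^2$&$\frac{827}{14151}$&$5^{18}/(2^{18}3^{15})$&$-5\,(3^4),\ 3\,(5^5)$&0.014\\
\hline
\end{tabular}
\medskip
\caption{Alternating series.}\label{tab:neg}
\end{table}

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{ccccccc}
\hline
$\ell$&$r$&$1/z$&$a/b$&$\Lambda$&$e_p$&sum\\
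\hline\hline
1&8&$125/27$&$\frac{3}{28}$&$\pi-4[2+i]$&$\frac23\,(5^3)$&1.287\\
1&12&$125/4$&$\frac1{11}$&$-\pi+8[2+i]$&$-\frac43\,(5^3)$&0.568\\
1&16&$11^3/8$&$\frac5{63}$&$3\pi-12[2+\sqrt{-2}]-4[3+\sqrt{-2}]$&
 $2\,(3^3),\ \frac23\,(11^3)$&0.277\\
1&28&$85^3/64$&$\frac8{133}$&$3\pi-16[2+i]-8[4+i]$&
 $\frac83\,(5^3),\ \frac43\,(17^3)$&0.047\\
\hline
2&4&$81/32$&$\frac17$&$-\pi+8[2+\sqrt{-2}]$&$-1\,(3^3)$&1.782\\
2&6&$9$&$\frac18$&$\pi/3$&none&1.047\\
2&10&$81$&$\frac1{10}$&$-3\pi+16[2+\sqrt{-2}]$&$-2\,(3^4)$&0.423\\
2&18&$7^4$&$\frac3{40}$&$11\pi/3-16[2+\sqrt{-3}]$&$2\,(7^4)$&0.100\\
2&22&$99^2$&$\frac{19}{280}$&$-13\pi+32[1+\sqrt{-11}]$&$-4\,(3^4)$&0.054\\
2&58&$99^4$&$\frac{1103}{26390}$&$13\pi-32[2+\sqrt{-2}]-48[3+\sqrt{-2}]$&
 $2\,(3^7),\ 6\,(11^4)$&0.001\\
\hline
3&8/3&$2$&$\frac16$&$3\pi-12[2+\sqrt{-2}]$&$2\,(3^3)$&2.039\\
3&16/3&$27/2$&$\frac2{15}$&$5\pi-24[2+\sqrt{-2}]$&$2\,(3^5)$&0.936\\
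3&20/3&$125/4$&$\frac4{33}$&$-3\pi+12[2+\sqrt{-5}]$&$-4\,(3^4)$&0.668\\
\hline
\end{tabular}
\medskip
\caption{Series of positive terms. Here $[\beta]=\arg\beta\in(0,\pi/2)$.}\label{tab:pos}
\end{table}

\subsection{An irrational formula}

The remaining evaluation conjectured in \cite{G19} comes from the alternating series
with $\ell=2$ and $r=21$. Put $\gamma=42+24\sqrt3=6(2+\sqrt3)^2$. Then
\[
z=-\frac1{\gamma^2},\qquad a=\frac{51+32\sqrt3}{4\gamma},\qquad
b=\frac{756+448\sqrt3}{4\gamma}.
\]

\begin{theorem}\label{thm:irr}
We have
\[
\sum_{n=0}^\infty(-1)^n\frac{(\frac34)_n(1)_n(\frac54)_n}{(\frac32)_n^3}\,
\frac{(756+448\sqrt3)n+429+256\sqrt3}{\gamma^{2n+2}}=4\log\frac{\gamma}{81}.
\]
\end{theorem}

\begin{proof}
The claim is that $\alpha$ equals $\alpha_0=(\gamma/81)^2=2^23^{-6}(2+\sqrt3)^4$.
Here $m=8$ and $K=\Q(\sqrt3)$. Only $2$ and $3$ can occur in $\alpha$, and both ramify
in $K$. The first two terms of $R$ give $e_3\equiv-3\pmod{3^4}$, so $e_3=-3$. Also
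$8e_2$ is an integer between $-36$ and $36$. Hence
\[
8\log(\alpha/\alpha_0)=j\log4+k\log(2+\sqrt3)
\]
for integers $j,k$ with $|j|\le44$. Since $\log4/\log(2+\sqrt3)=1.052648\ldots$, the
smallest nonzero absolute value of such an expression occurs at $(j,k)=\pm(19,-20)$,
and it exceeds $4\cdot10^{-4}$. Two terms of the series show that $\log\alpha$ is
within $10^{-6}$ of $0.062452$, and so is $\log\alpha_0$. Thus $j=k=0$.
\end{proof}

\section{Conclusion}

Two questions remain. We expect Theorem \ref{thm:val}(3) to hold also for $p=2$ in
levels $2$ and $3$. We have not proved this, because the binomial expansion in
\eqref{perturb} does not converge on the whole range. Cohen and Guillera \cite{CG}
also observed logarithms and arcsines in the half-shifted series for $1/\pi^2$. Our
method does not reach those series, since we know of no curve that plays the role of
$C$ for them.

\begin{thebibliography}{99}

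\bibitem{Be} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BLY} J.~H. Bruinier, Y.~Li and T.~Yang, \emph{Deformations of theta integrals
and a conjecture of Gross--Zagier}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{Ch} D.~V. Chudnovsky and G.~V. Chudnovsky, \emph{Approximations and complex
multiplication according to Ramanujan}, in: Ramanujan revisited, Academic Press, 1988,
375--472.

\bibitem{CG} H.~Cohen and J.~Guillera, \emph{Rational hypergeometric Ramanujan
identities for $1/\pi^c$: survey and generalizations}, arXiv:2101.12592.

\bibitem{CSZ} H.~Cohen, Z.-W. Sun and Y.~Zhou, \emph{Frobenius deformations of
Ramanujan's $\frac1\pi$-series}, arXiv:2612.48920.

\bibitem{Cm} R.~F. Coleman, \emph{Reciprocity laws on curves}, Compositio Math.
\textbf{72} (1989), 205--235.

\bibitem{Co} A.~Collino, \emph{Griffiths' infinitesimal invariant and higher
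$K$-theory on hyperelliptic Jacobians}, J. Algebraic Geom. \textbf{6} (1997), 393--415.

\bibitem{Cb} E.~Colombo, \emph{The mixed Hodge structure on the fundamental group of
hyperelliptic curves and higher cycles}, J. Algebraic Geom. \textbf{11} (2002), 761--790.

\bibitem{GZ} B.~H. Gross and D.~B. Zagier, \emph{Heegner points and derivatives of
$L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{G08} J.~Guillera, \emph{Hypergeometric identities for 10 extended
Ramanujan-type series}, Ramanujan J. \textbf{15} (2008), 219--234.

\bibitem{G19} J.~Guillera, \emph{Ramanujan series with a shift}, J. Aust. Math. Soc.
\textbf{107} (2019), 367--380; arXiv:1802.02023.

\bibitem{GR} J.~Guillera and M.~Rogers, \emph{Ramanujan series upside-down},
J. Aust. Math. Soc. \textbf{97} (2014), 78--106. (Numbering as in the preprint of June 2012.)

\bibitem{Li} Y.~Li, \emph{Algebraicity of higher Green functions at a CM point},
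Invent. Math. \textbf{234} (2023), 375--418.

\bibitem{Me} A.~Mellit, \emph{Higher Green's functions for modular forms},
arXiv:0804.3184.

\bibitem{Ra} S.~Ramanujan, \emph{Modular equations and approximations to $\pi$},
Quart. J. Math. \textbf{45} (1914), 350--372.

\bibitem{Sa} N.~Sakharova, \emph{An enhanced higher Green's function on the modular
curve}, arXiv:2610.17258.

\bibitem{Sr} R.~Sreekantan, \emph{Relations among Heegner cycles on families of
abelian surfaces}, Compositio Math. \textbf{127} (2001), 243--271.

\bibitem{Zh} Y.~Zhou, \emph{Kontsevich--Zagier integrals for automorphic Green's
functions. I}, Ramanujan J. \textbf{38} (2015), 227--329.

\end{thebibliography}

\end{document}
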